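\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Versal flags and parabolic restriction]{Motives of versal flags and parabolic restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calm\`es, Neshitov and Zainoulline which, for any free oriented cohomology theory, matches the motivic decompositions of a versal flag variety $E/P$ with the $G$-equivariant motivic decompositions of $G/P$. The proof rests on the observation that restriction from $G$ to $P$ is injective on correspondences of $G/P$. The required nilpotence then follows from the Bruhat decomposition by induction on the group. Neither the Rost nilpotence principle nor its generic version is used.
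\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about motives of twisted flag varieties depends on nilpotence theorems, which allow one to lift projectors. The first of them was found by Rost~\cite{Ro} for quadrics. It was extended to projective homogeneous varieties by Chernousov-Gille-Merkurjev~\cite{CGM} and Brosnan~\cite{Br}, and from Chow groups to free oriented cohomology theories by Gille-Vishik~\cite{GV}. A version for the restriction to a generic point is due to Vishik-Zainoulline~\cite{VZ}.

Let $G$ be a split reductive group in characteristic $0$, let $T$ be a split maximal torus, $P\supset T$ a parabolic subgroup and $E$ a versal $G$-torsor. Decompositions of the motive of $E/P$ were related to equivariant cohomology for Borel subgroups in \cite{NPSZ} and for special parabolic subgroups in \cite{Ne}. Calm\`es, Neshitov and Zainoulline removed all conditions on $P$. Their main result \cite[Theorem~4.1]{CNZ} states that for every free theory $\hh$ the pull-back
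\begin{equation}\tag{*}
\gamma\colon \hh_G(G/P\times G/P)\la \hh(E/P\times E/P)
\end{equation}
gives a bijection between isomorphism classes of direct sum decompositions of the two motives. They prove it by bounding the supports of iterated products of correspondences. For this a lemma of \cite{VZ} has to be carried over to algebraic cobordism, which takes an appendix on refined pull-backs, normal cones and a splitting principle with singular supports. The passage to the limit in the Borel construction uses two more results from \cite{Ne}. Our aim is to prove the same theorem without these tools, working with cohomology of smooth varieties only.

We start from the remark that the restriction
\begin{equation}\tag{**}
\hh_G(G/P\times G/P)\la \hh_P(G/P\times G/P)
\end{equation}
is injective, because $P$ is the stabilizer of a point of $G/P$. Over $P$, the Bruhat decomposition factors the identity of $G/P$ through flag varieties of the smaller group $P$ (Lemma~\ref{lem:diag}). So the nilpotence of correspondences with zero fibre (Proposition~\ref{prop:nil}) reduces by induction to the case of a point, where it holds for reasons of degree. Substitution into a power series then gives the theorem (Theorem~\ref{thm:main}). It also gives the comparison with relative equivariant motives \cite[Corollary~4.2]{CNZ}, whose original proof appeals to Rost nilpotence.

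The closest earlier argument is that of Petrov-Semenov \cite[\S5]{PS}, who treat Chow groups and special $P$ by restricting to $T$; there injectivity comes from the absence of torsion. Lemma~\ref{lem:diag} is the easy half of the relative cellular decomposition \cite{Ka,NZ}, applied to the orbits used in \cite{CGM,Br,CM}. The counting step in Proposition~\ref{prop:nil} is the stability of nilpotence under direct sums, see \cite{Gi} and \cite[Lemma~2.2]{Ku}. Surjectivity of $\gamma$ is obtained as in \cite{NPSZ,CNZ}, and the lifting of idempotents is classical (cf.~\cite[\S2]{PSZ}). To our knowledge, what is new is the induction through (**), which replaces the passage to function fields.

Section~\ref{sec:corr} fixes notation and lists the facts on cobordism that we quote. Section~\ref{sec:nil} proves the nilpotence, and Section~\ref{sec:versal} deduces the theorem.

\section{Twisted correspondences and equivariant motives}\label{sec:corr}

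This section contains only definitions and standard facts. All fields have characteristic $0$, and all varieties are smooth and quasi-projective. The ground field is denoted by $k_0$.

\medskip

\paragraph{\it Free theories}
Let $\Omega$ be the algebraic cobordism of Levine-Morel, $\mathbb{L}$ the Lazard ring and $R$ a commutative graded $\mathbb{L}$-algebra. The free theory $\hh=\Omega\otimes_{\mathbb{L}}R$ satisfies the axioms of \cite[Definition~1.1.2]{LM}. These include the projection formula, base change in transversal squares, and homotopy invariance for torsors under vector bundles. Extension of scalars commutes with products, pull-backs and push-forwards, and $\hh(\Spec K)=R$ over every field $K$ \cite[Theorems~1.2.6, 1.2.7]{LM}. We need three more properties of a variety $Y$.
\begin{itemize}
\item[(F1)] The group $\Omega^j(Y)$ is generated by the classes $[Z\to Y]$ of projective morphisms with $Z$ smooth of dimension $\dim Y-j$ \cite[Lemma~2.5.11]{LM}. So $\Omega^j(Y)=0$ for $j>\dim Y$.
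\item[(F2)] (Localization, \cite[Theorem~3.2.7]{LM}.) For a closed subset $Z\subset Y$ the restriction $\hh(Y)\to\hh(Y\setminus Z)$ is onto. If $Z$ is smooth, the kernel is the image of the push-forward $\hh(Z)\to\hh(Y)$.
\item[(F3)] (Degree formula, \cite[Theorem~4.4.7]{LM}.) If $Y$ is connected, the $\mathbb{L}$-module $\Omega(Y)$ is generated by $1$ and $\Omega^{>0}(Y)$.
\end{itemize}

\medskip

\paragraph{\it Twisted correspondences}
Let $U\to U/G$ be a right $G$-torsor over a connected variety and let $H\subset G$ be a closed subgroup. Then $U/H$ is a connected variety. Each $H$-variety $Y$ that we twist embeds equivariantly into the projective space of a representation. Hence $U\times^HY=(U\times Y)/H$ is a variety, locally closed in a projective bundle over $U/H$. We put
\[
\hh^U_H(Y)=\hh(U\times^HY).
\]
For projective $Y$ and $Z$, an \emph{$H$-correspondence} $Y\to Z$ is an element of $\hh^U_H(Y\times Z)$, not necessarily homogeneous. These are the usual relative correspondences over the base $U/H$. They are composed by the rule
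\[
\beta\circ\alpha=p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta),
\]
and $\id_Y$ is the class of the diagonal. All varieties involved are smooth and projective over the base, so any base change preserves compositions and identities.

We use two instances of this. For a closed subgroup $H'\subset H$, base change along $U/H'\to U/H$ is the \emph{restriction} $\res^H_{H'}$. Next, fix a field extension $K/k_0$ and a point $u\in U(K)$. The map $y\mapsto(u,y)$ identifies $Y_K$ with a fibre of $(U\times^HY)_K\to(U/H)_K$. The pull-back of $\alpha\in\hh^U_H(Y)$ to $\hh(Y_K)$ is called the \emph{fibre} of $\alpha$ at $u$ and is denoted by $\bar\alpha$. Restriction does not change the fibre. For projective $Y$ we obtain a two-sided ideal
\[
I_H(Y)=\{\alpha\in\hh^U_H(Y\times Y)\mid\bar\alpha=0\}.
\]

\medskip

\paragraph{\it Equivariant motives}
Fix an embedding $G\subset GL_N$. For $n\ge0$ let $U_n$ be the variety of $(N+n)\times N$ matrices of rank $N$, with $G$ acting by right multiplication; thus $U_0=GL_N$. The quotient $U_n/G$ is homogeneous under $GL_{N+n}$, so it is a connected variety. Adding a zero row gives embeddings
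\begin{equation}\label{eq:tower}
U_n\hookrightarrow U_n\times\mathbb{A}^N\subset U_{n+1},
\end{equation}
of which the second is open. The complement of $U_n$ in the space of all matrices has codimension $n+1$. So the $U_n$ form a good system for the Borel construction \cite{HML}, \cite[\S2]{CNZ}, and in each degree
\[
\hh_H(Y)=\varprojlim_n\;\hh^{U_n}_H(Y).
\]
The transition maps are onto by \eqref{eq:tower}, homotopy invariance and (F2).

For $X=G/P$ we grade the ring of correspondences $\hh_G(X\times X)$ by putting $\hh_G^{\dim X+j}(X\times X)$ in degree $j$. Its part of degree $0$ is the endomorphism ring of $[X]$ in the category $\mathfrak{M}_G$ of $G$-equivariant $\hh$-motives. The same convention applies to the rings $\hh^{U}_H(X\times X)$ and to the category $\mathfrak{M}_k$ of ordinary $\hh$-motives over a field~$k$.

\section{Parabolic restriction and nilpotence}\label{sec:nil}

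In this section $U$ and $u$ are fixed, $P\subset H$ are parabolic subgroups of $G$ containing $T$, and $X=H/P$. The cases $H=G$ and $H=P$ are allowed. The goal is Proposition~\ref{prop:nil}.

\medskip

\paragraph{\it Decomposition of the diagonal}
We first look at $X$ as a $P$-variety.

\begin{lem}\label{lem:diag}
There are parabolic subgroups $Q_1,\ldots,Q_r$ of $G$ with $T\subset Q_i\subset P$ and $P$-correspondences $g_i\colon X\to P/Q_i$, $f_i\colon P/Q_i\to X$ such that
\[
\id_X=f_1\circ g_1+\ldots+f_r\circ g_r\quad\text{in }\hh^U_P(X\times X).
\]
\end{lem}

\begin{proof}
By the Bruhat decomposition, $X\subset G/P$ consists of finitely many $P$-orbits $C_i=P/S_i$, $1\le i\le r$, where $S_i=P\cap w_iPw_i^{-1}$ and $w_i\in N_G(T)(k_0)$. Number them by non-increasing dimension. Then $X_i=C_1\cup\ldots\cup C_i$ is open in $X$, and $\iota_i\colon C_i\to X_i$ is a closed embedding with complement $X_{i-1}$ (here $X_0=\emptyset$). The product $Q_i=S_iR_u(P)$ with the unipotent radical of $P$ is a parabolic subgroup of $G$ \cite[Proposition~4.4]{BT}, and it contains $T$. Let $\pi_i\colon C_i\to Z_i=P/Q_i$ be the projection.

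The pull-back
\begin{equation}\label{eq:homot}
(\id\times\pi_i)^*\colon\hh^U_P(X\times Z_i)\la\hh^U_P(X\times C_i)
\end{equation}
is bijective. Indeed, it is the pull-back along $U\times^{S_i}X\to U\times^{Q_i}X$. If $R_u(P)=\Gamma_0\supset\Gamma_1\supset\ldots$ is the lower central series, this morphism is a tower of bundles with fibres $S_i\Gamma_j/S_i\Gamma_{j+1}$. Such a fibre is a quotient group of $\Gamma_j/\Gamma_{j+1}$. In characteristic $0$ it is therefore a vector space, on which $S_i$ acts linearly and $\Gamma_j$ acts by translations. So each step of the tower is a torsor under a vector bundle.

By (F2) there is $f_i\in\hh^U_P(Z_i\times X)$ whose restriction to $Z_i\times X_i$ is the class of the closed embedding $(\pi_i,\iota_i)\colon C_i\to Z_i\times X_i$. For every $g\in\hh^U_P(X\times Z_i)$, base change and the projection formula give
\[
(f_i\circ g)|_{X\times X_i}=(\id\times\iota_i)_*(\id\times\pi_i)^*(g).
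\]
By (F2) and \eqref{eq:homot}, every class in $\hh^U_P(X\times X_i)$ which vanishes on $X\times X_{i-1}$ is of this form. Hence we can choose $g_1,g_2,\ldots$ one after another so that $\id_X-\sum_{j\le i}f_j\circ g_j$ vanishes on $X\times X_i$. For $i=r$ this is the assertion.
\end{proof}

\paragraph{\it Induction on the group}
The torsor $U$ stays the same throughout the induction; only the pair $P\subset H$ changes.

\begin{prop}\label{prop:nil}
The ideal $I_H(H/P)$ is nilpotent.
\end{prop}

\begin{proof}
We use induction on $\dim H$. Suppose first that $P=H$. Then $X$ is a point, composition is the ordinary product in $\hh(U/H)$, and $I_H(X)$ is the kernel of the $R$-algebra map $\hh(U/H)\to\hh(\Spec K)=R$. This map kills $\Omega^{>0}(U/H)$, since $\Omega^{>0}(\Spec K)=0$. So by (F3) its kernel is spanned over $R$ by $\Omega^{>0}(U/H)$. A product of more than $\dim U/H$ such classes is zero by (F1).

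Now let $P\neq H$, so that $\dim P<\dim H$. Take $Z_i=P/Q_i$, $f_i$ and $g_i$ from Lemma~\ref{lem:diag}. By induction there is $m\ge1$ with $I_P(Z_i)^m=0$ for all $i$. Put $l=rm$ and let $\alpha_1,\ldots,\alpha_l\in I_P(X)$. Inserting $\id_X=\sum f_ig_i$ in $l+1$ places we get
\[
\alpha_1\cdots\alpha_l=\sum_{i_0,\ldots,i_l}f_{i_0}(g_{i_0}\alpha_1f_{i_1})(g_{i_1}\alpha_2f_{i_2})\cdots(g_{i_{l-1}}\alpha_lf_{i_l})g_{i_l}.
\]
Each bracket has zero fibre. In each term some value $i$ occurs at least $m+1$ times among $i_0,\ldots,i_l$, and the product of the brackets between two consecutive occurrences lies in $I_P(Z_i)$. So every term vanishes, and $I_P(X)^l=0$.

The ring homomorphism $\res^H_P$ maps $I_H(X)$ into $I_P(X)$, so it remains to see that it is injective. It is the pull-back along the second arrow in
\[
U\times^PX\la U\times^P(X\times X)\la U\times^H(X\times X),
\]
where the first arrow is induced by $x\mapsto(o,x)$ and $o\in X=H/P$ is the base point. The composite is the standard isomorphism $U\times^PX\simeq U\times^H(H/P\times X)$. Thus $\res^H_P$ has a left inverse.
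\end{proof}

\begin{rem}
For a torsor $U$ over $\Spec k_0$ and $H=G$ the proposition gives Rost nilpotence for the $\hh$-motive of $U/P$, which is a case of the theorem of \cite{GV}.
\end{rem}

\section{Equivariant vs.\ versal motives}\label{sec:versal}

In this section we turn nilpotence into statements about direct sum decompositions. These are Theorem~\ref{thm:main} and Corollary~\ref{cor:GT}.

\medskip

\paragraph{\it Versal flag varieties}
Let $G\subset GL_N$, $T$ and $P$ be defined over a field $k'$, with $T$ split, and put $X=G/P$. The versal torsor $E$ is the generic fibre of $GL_N\to GL_N/G$. It is a $G$-torsor over $k=k'(GL_N/G)$, and it comes with an equivariant map $E\to(U_0)_k$. The category $\mathfrak{M}_G$ can be formed over $k$, as in the statement of \cite[Theorem~4.1]{CNZ}, or over $k'$. We cover both cases by letting $k_0$ be either of these fields.

Extension of scalars to $k$ followed by pull-back along the projection gives
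\[
\gamma\colon\hh_G(X\times X)\la\hh_G(E\times X\times X)=\hh^E_G(X\times X)=\hh(E/P\times_kE/P).
\]
This is the map of \cite[\S4]{CNZ}, where it is written as the $P\times P$-equivariant pull-back along $E\times E\to G$. Indeed, the two descriptions arise from the projection $E\times G\times G\to G\times G$ on dividing by $P\times P$ and by $G$ respectively.

The first equality in the display is given by pull-back along the projections $U_n\times E\to E$. For $n=0$ this projection has a section, given by $E\to(U_0)_k$. So $\gamma$ is the composite of homomorphisms of graded rings
\begin{equation}\label{eq:factor}
\hh_G(X\times X)\la\hh^{U_0}_G(X\times X)\stackrel{\gamma_0}\la\hh(E/P\times_kE/P),
\end{equation}
where $\gamma_0$ is the base change to the tautological $k$-point of $U_0/G$.

\medskip

\paragraph{\it Idempotents in inverse limits}
Direct sum decompositions of a motive correspond to finite systems of orthogonal idempotents of degree $0$ with sum $1$. An isomorphism of degree $d$ between two idempotents $q,q'\in A^0$ of a graded ring $A$ is a pair $x\in qA^dq'$, $y\in q'A^{-d}q$ with $xy=q$ and $yx=q'$. For motives this is an isomorphism of the summands up to a Tate twist, with no twist if $d=0$. Two decompositions are isomorphic if their summands can be matched by isomorphisms.

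We say that a homomorphism of graded rings $\varphi\colon A\to C$ \emph{lifts idempotents and isomorphisms} if
\begin{itemize}
\item[(a)] every finite system of orthogonal idempotents of $C^0$ with sum $1$ is the image of such a system in $A^0$, and
\item[(b)] for all idempotents $q,q'\in A^0$, every isomorphism between $\varphi(q)$ and $\varphi(q')$ is the image of an isomorphism of the same degree between $q$ and $q'$.
\end{itemize}
The map induced by $\varphi$ on isomorphism classes of decompositions is then surjective by (a) and injective by (b).

\begin{lem}\label{lem:lift}
Let $A=\varprojlim A_n$ be a degreewise inverse limit of graded rings, and let $\varphi\colon A\to C$ be a surjection of graded rings. Assume that every element of $J=A^0\cap\ker\varphi$ has nilpotent image in each $A_n$. Then $\varphi$ lifts idempotents and isomorphisms.
\end{lem}

\begin{proof}
A power series over $\Z$ can be evaluated at any $t\in J$, because it becomes a finite sum in each $A_n$. The value commutes with everything that commutes with $t$. In particular $1-t$ is invertible, so $J$ contains no non-zero idempotent.

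(a) Let $a\in A^0$ map to an idempotent, so that $t=a^2-a\in J$. The equation $z+z^2=-t/(1+4t)$ can be solved recursively by a power series $z$ in $t$ with integer coefficients and no constant term. Its value lies in $J$. Hence $q=a+(2a-1)z$ has the same image as $a$, and since $(2a-1)^2=1+4t$,
\[
q^2-q=t+(1+4t)(z+z^2)=0.
\]
Note that $q$ is both a left and a right multiple of $a$. Given a system $p_1,\ldots,p_s$, suppose that $p_1,\ldots,p_{i-1}$ have been lifted to orthogonal idempotents with sum $1-e$. If $i=s$, lift $p_i$ to $e$. Otherwise choose a preimage $a$ of $p_i$ in $eA^0e$. Then $q\in eA^0e$ is orthogonal to the previous lifts.

(b) Choose preimages $x\in qA^dq'$ and $y\in q'A^{-d}q$ of the given pair. Then $t=q-xy$ lies in $J\cap qA^0q$, and $xy=q(1-t)$. After replacing $y$ by $y(1-t)^{-1}$ we have $xy=q$. Now $q'-yx$ is an idempotent in $J$, so $yx=q'$.
\end{proof}

We can now prove \cite[Theorem~4.1]{CNZ}.

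\begin{thm}\label{thm:main}
Let $G$ be a split reductive group in characteristic $0$, $P$ a standard parabolic subgroup, $E$ a versal $G$-torsor over $k$, and $\hh$ a free theory. Then $\gamma$ is surjective and lifts idempotents and isomorphisms.

Consequently, $\gamma$ gives a bijection between the isomorphism classes of direct sum decompositions of $[G/P]$ in $\mathfrak{M}_G$ and those of $[E/P]$ in $\mathfrak{M}_k$.
\end{thm}

\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:lift} for $A_n=\hh^{U_n}_G(X\times X)$.

The first arrow in \eqref{eq:factor} is onto, because the transition maps are. For the second, note that $E/P\times_kE/P$ is the generic fibre of the $k'$-variety $Y=GL_N\times^G(X\times X)$ over $GL_N/G$. By (F1) the target of $\gamma_0$ is spanned over $R$ by classes $[Z\to E/P\times_kE/P]$. Each such morphism spreads out to a projective morphism $\mathcal{Z}\to Y|_V$, where $V\subset GL_N/G$ is a dense open subset and $\mathcal{Z}$ is smooth over $V$. By (F2) its class extends to $Y$, and extension of scalars to $k_0$ gives an element of $A_0$. Since $\mathcal{Z}$ is smooth over $V$, transversal base change shows that $\gamma_0$ takes this element to the class of $Z$. So $\gamma$ is surjective.

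Choose a field extension $K/k$ and a point $u\in E(K)$. View $u$ as a $K$-point of $U_0$ and hence, by \eqref{eq:tower}, of every $U_n$. For $\alpha=(\alpha_n)\in\hh_G(X\times X)$, all the $\alpha_n$ and $\gamma(\alpha)$ have the same fibre at $u$. If $\gamma(\alpha)=0$, this fibre is zero. Then each $\alpha_n$ is nilpotent by Proposition~\ref{prop:nil} with $U=U_n$ and $H=G$.
\end{proof}

The category $\mathfrak{M}_{G|T}$ of relative equivariant motives \cite[\S2]{CNZ} has as morphisms the classes in the image of $\res^G_T$. The same reasoning yields \cite[Corollary~4.2]{CNZ}.

\begin{cor}\label{cor:GT}
Restriction to $T$ gives a bijection between the isomorphism classes of direct sum decompositions of $[G/P]$ in $\mathfrak{M}_G$ and in $\mathfrak{M}_{G|T}$.
\end{cor}

\begin{proof}
Let $u\in U_0(k_0)$ be the identity matrix. If $\alpha=(\alpha_n)$ restricts to zero in $\hh_T(X\times X)$, then every $\alpha_n$ has zero fibre at $u$, so it is nilpotent by Proposition~\ref{prop:nil}. Now apply Lemma~\ref{lem:lift} to the map of $\hh_G(X\times X)$ onto its image under $\res^G_T$.
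\end{proof}

\begin{thebibliography}{NPSZ}

\bibitem[BT]{BT} A.~Borel, J.~Tits, Groupes r\'eductifs, \emph{Publ. Math. IH\'ES} 27 (1965), 55--150.

\bibitem[Br]{Br} P.~Brosnan, On motivic decompositions arising from the method of Bia\l ynicki-Birula, \emph{Invent. Math.} 161 (2005), 91--111.

\bibitem[CNZ]{CNZ} B.~Calm\`es, A.~Neshitov, K.~Zainoulline, Relative equivariant motives and modules, \emph{Canad. J. Math.} 73 (2021); arXiv:1609.06929.

\bibitem[CGM]{CGM} V.~Chernousov, S.~Gille, A.~Merkurjev, Motivic decomposition of isotropic projective homogeneous varieties, \emph{Duke Math. J.} 126 (2005), 137--159.

\bibitem[CM]{CM} V.~Chernousov, A.~Merkurjev, Motivic decomposition of projective homogeneous varieties and the Krull-Schmidt theorem, \emph{Transform. Groups} 11 (2006), 371--386.

\bibitem[Gi]{Gi} S.~Gille, Direct sums of Chow motives and Rost nilpotence, 2026.

\bibitem[GV]{GV} S.~Gille, A.~Vishik, Rost nilpotence and free theories, \emph{Doc. Math.} 23 (2018), 1635--1657.

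\bibitem[HML]{HML} J.~Heller, J.~Malag\'on-L\'opez, Equivariant algebraic cobordism, \emph{J. Reine Angew. Math.} 684 (2013), 87--112.

\bibitem[Ka]{Ka} N.~Karpenko, Cohomology of relative cellular spaces and of isotropic flag varieties, \emph{St. Petersburg Math. J.} 12 (2001), 1--50.

\bibitem[Ku]{Ku} D.~Kumallagov, Uniform Rost nilpotence and birational motives, arXiv:2609.20228.

\bibitem[LM]{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer, 2007.

\bibitem[NZ]{NZ} A.~Nenashev, K.~Zainoulline, Oriented cohomology and motivic decompositions of relative cellular spaces, \emph{J. Pure Appl. Algebra} 205 (2006), 323--340.

\bibitem[Ne]{Ne} A.~Neshitov, \emph{Motivic decompositions and Hecke-type algebras}, PhD thesis, University of Ottawa, 2016.

\bibitem[NPSZ]{NPSZ} A.~Neshitov, V.~Petrov, N.~Semenov, K.~Zainoulline, Motivic decompositions of twisted flag varieties and representations of Hecke-type algebras, \emph{Adv. Math.} 340 (2018); arXiv:1505.07083.

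\bibitem[PS]{PS} V.~Petrov, N.~Semenov, Rost motives, affine varieties, and classifying spaces, \emph{J. London Math. Soc.} 95 (2017); arXiv:1506.07788.

\bibitem[PSZ]{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, $J$-invariant of linear algebraic groups, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 1023--1053.

\bibitem[Ro]{Ro} M.~Rost, The motive of a Pfister form, preprint, 1998.

\bibitem[VZ]{VZ} A.~Vishik, K.~Zainoulline, Motivic splitting lemma, \emph{Doc. Math.} 13 (2008), 81--96.

\end{thebibliography}

\end{document}
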